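\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Semiclassical measures and a countable compactification]{Semiclassical measures on the torus via a countable compactification of the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anantharaman and Maci\`a proved that semiclassical measures for the Schr\"odinger equation on the torus have absolutely continuous conditional measures on the invariant tori. We give a short proof based on Fourier series and elementary measure theory. It uses no second microlocalization, no clustering of lattice points and no induction. The main observation is that the linear forms $k\mapsto k\cdot m$ define a compactification of $\Z^d$ which is countable. The same construction yields the propagation law for the limit densities and the observability inequality.
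\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=(\R/2\pi\Z)^d$ carry its flat metric and its Lebesgue measure $dx$, normalized to have mass one. We write $e_k(x)=e^{ik\cdot x}$ and $\hat u(k)=\int u\,e_{-k}\,dx$. Given a real potential $V\in L^\infty(\R\times\T^d)$, let $U_V(t)$ be the unitary operator that takes the datum at time $0$ to the solution at time $t$ of
\begin{equation}\label{e:S}
i\partial_t u=\Bigl(-\frac12\Delta+V(t,x)\Bigr)u .
\end{equation}
Throughout, $(u_n^0)$ is a sequence of unit vectors of $L^2(\T^d)$ and $u_n(t)=U_V(t)u_n^0$. Anantharaman and Maci\`a \cite{AM} described how the mass of $u_n$ is distributed in position and frequency as $n\to\infty$, by means of an iterated two-microlocal construction. We give an elementary proof of their main result, Theorem \ref{t:main} below. It occupies Sections \ref{s:X} to \ref{s:mubar}. Their other two theorems, Theorems \ref{t:precise} and \ref{t:obs} below, are then derived from the same construction.

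Some statements require the regularity hypothesis of \cite{AM}:\footnote{In \cite{AM} it is written for the intervals $[0,T]$. If it is assumed only there, our proofs give the conclusions that depend on it for $t\geq0$.}

\smallskip
{\bf (R)} For all $T,\eps>0$ one can find a continuous function $V_\eps$ on $Q_T=[-T,T]\times\T^d$ and a compact set $K_\eps\subset Q_T$ of measure less than $\eps$ such that $|V-V_\eps|\leq\eps$ on $Q_T\setminus K_\eps$.
\smallskip

Fix a sequence of scales $h_n\geq0$ tending to $0$. The \emph{Wigner distribution} $w_n(t)$ of $u_n(t)$ acts on $a(x,\xi)=\sum_m e_{-m}(x)b_m(\xi)\in C_c^\infty(\T^d\times\R^d)$ by
\begin{equation}\label{e:W}
\la w_n(t),a\ra=\sum_{m,k\in\Z^d}b_m\Bigl(h_nk+\frac{h_n}2m\Bigr)\,\hat u_n(t,k+m)\,\overline{\hat u_n(t,k)} .
\end{equation}
It is convenient to allow $h_n=0$, in which case $w_n(t)=|u_n(t)|^2dx\otimes\delta_0$. A \emph{semiclassical measure} of $(u_n)$ is a limit $\mu$ of a subsequence of $(w_n)$, in the sense that
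\[
\int_\R\theta(t)\la w_n(t),a\ra\,dt\longrightarrow\int_\R\theta(t)\int a(x,\xi)\,\mu(t,dx,d\xi)\,dt
\]
for all such $a$ and all $\theta\in L^1(\R)$. It is standard that such limits exist, and that $\mu(t,\cdot)$ is a positive measure of mass at most one for almost every $t$; see \cite{M1}. We denote its projection on the variable $\xi$ by $\bar\mu_t$, and we disintegrate
\[
\mu(t,dx,d\xi)\,dt=\mu_\xi(t,dx)\,\bar\mu_t(d\xi)\,dt ,
\]
where the $\mu_\xi(t,\cdot)$ are probability measures on $\T^d$.

\begin{theorem}\label{t:main}
Let $\mu$ be a semiclassical measure of $(u_n)$.

(i) The measure $\int_{\R^d}\mu(t,\cdot,d\xi)$ on $\T^d$ is absolutely continuous for almost every $t$.

(ii) More precisely, $\mu_\xi(t,\cdot)$ is absolutely continuous for $\bar\mu_t(d\xi)\,dt$-almost every $(t,\xi)$.

(iii) If $V$ satisfies (R), there is a measure $\bar\mu$ such that $\bar\mu_t=\bar\mu$ for almost every $t$.
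\end{theorem}

This is \cite[Theorem 1]{AM}, where (R) is assumed throughout. The case $h_n=0$ reads as follows.

\begin{corollary}\label{c:density}
Every weak-$*$ limit of the measures $|u_n(t,x)|^2\,dt\,dx$ on $\R\times\T^d$, or of the measures $\bigl(\int_0^1|u_n(t,x)|^2dt\bigr)dx$ on $\T^d$, is absolutely continuous.
\end{corollary}

The idea of the proof is the following. In \eqref{e:W}, the term of index $(m,k)$ oscillates in time with frequency $k\cdot m+|m|^2/2$. After averaging in time, what matters about a large frequency $k$ is therefore which of the integers $k\cdot m$ stay bounded, and what their values are. Since subgroups of $\Z^d$ are finitely generated, there are only countably many possibilities. They form a compact space, so they account for all the mass of $\mu$. Grouped into classes, they contribute sums of squares of $L^2$ functions.

The next result identifies these functions. A submodule $\Lambda\subset\Z^d$ is \emph{primitive} if it is the intersection of $\Z^d$ with a linear subspace of $\R^d$. Let $L^2_\Lambda$ be the closed span in $L^2(\T^d)$ of the $e_m$, $m\in\Lambda$, and let $\la\phi\ra_\Lambda$ be the orthogonal projection of $\phi$ onto $L^2_\Lambda$. This is the average of $\phi$ in the directions of $\Lambda^\perp$, so it is bounded by $\|\phi\|_\infty$. Bounded functions are identified with multiplication operators.

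\begin{theorem}\label{t:precise}
Assume (R). After extracting a subsequence, one can construct from the initial data alone nonnegative trace class operators $\sigma_\Lambda$ on $L^2(\T^d)$, indexed by the primitive submodules, such that $w_n$ converges to a limit $\mu$ and, for almost every $t$,
\[
\int_{\R^d}\mu(t,\cdot,d\xi)=\sum_\Lambda\nu_\Lambda(t,\cdot),\qquad
\int_{\T^d}\phi\,\nu_\Lambda(t,dx)=\Tr\Bigl(\la\phi\ra_\Lambda\,U_{\la V\ra_\Lambda}(t)\,\sigma_\Lambda\,U_{\la V\ra_\Lambda}(t)^*\Bigr)
\]
for all $\phi\in L^\infty(\T^d)$. Each $\sigma_\Lambda$ is a finite direct sum of operators acting on spaces of the form $e_kL^2_\Lambda$, and $\Tr\sigma_\Lambda\leq\bar\mu(\Lambda^\perp)$.
\end{theorem}

The statement in \cite[Theorem 3]{AM} has the single space $L^2_\Lambda$ in place of the spaces $e_kL^2_\Lambda$. The factors $e_k$ correspond to the Floquet parameters of \cite{AFM}, and Remark \ref{r:shift} shows that they are needed.

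\begin{theorem}\label{t:obs}
Let $V$ be independent of $t$ and satisfy (R). If $\omega\subset\T^d$ is open and nonempty and $T>0$, there is a constant $C$ such that
\[
\|u^0\|_{L^2(\T^d)}^2\leq C\int_0^T\|U_V(t)u^0\|^2_{L^2(\omega)}\,dt\qquad\text{for all }u^0\in L^2(\T^d).
\]
\end{theorem}

\bigskip
\noindent\textbf{Relation to earlier work.}
The results above are known, and our contribution is the proof. Two methods have been used so far. The first is arithmetic and treats position densities. For $V=0$, Corollary \ref{c:density} is due to Zygmund \cite{Z} when $d=1$ and to Bourgain \cite{Bo} in general; see \cite{Jak} for eigenfunctions. Bourgain's method splits the lattice points on a sphere or a paraboloid into well separated clusters and argues by induction on the dimension. Burq \cite{Bu} deduced the corollary for all bounded potentials from the free case, by a Christ--Kiselev decomposition. Burq and Zhu \cite{BZhu} recently used clusters and induction to prove observability in rough settings.

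The second method is microlocal, and it gives the statements in phase space. It was introduced by Maci\`a \cite{M2}, carried out in all dimensions in \cite{AM}, and extended in \cite{AFM} to general integrable Hamiltonians, which we do not consider. It performs successive second microlocalizations along decreasing chains of submodules. Earlier cases of Theorem \ref{t:obs} are due to Jaffard \cite{Jaf} and to Burq and Zworski \cite{BZw}.

We borrow several ideas. Primitive submodules, trace class operators and averaged potentials come from \cite{M2,AM}. The points of our compactification record the finite values of the two-microlocal variables of \cite{AM}, for all submodules at once. The way (R) is used in Section \ref{s:mubar} also follows \cite{AM}. That the time frequency determines $k\cdot m$ is basic to the arithmetic method; see for instance \cite{AJM}. The compactification is a lattice analogue of the character spaces of the algebras used in the $N$-body problem \cite{DG,GN}. To our knowledge, its countability has not been applied to semiclassical measures before. Finally, holomorphic extension in time, which appears in Section \ref{s:obs}, is used for a similar purpose in \cite{BZhu}.

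\section{A compactification of the frequency lattice}\label{s:X}

Let $\overline\Z=\Z\cup\{\infty\}$ be the one-point compactification of $\Z$. Identify $k\in\Z^d$ with the family $(k\cdot m)_{m\in\Z^d}$, and let $X$ be the closure of $\Z^d$ in the product space $\overline\Z{}^{\,\Z^d}$. This is a compact metrizable space. For $p\in X$ we denote the coordinate of index $m$ by $p\cdot m$, and we put
\[
\Lambda_p=\{m\in\Z^d:\ p\cdot m\neq\infty\}.
\]
Thus $k_n\to p$ means that $k_n\cdot m=p\cdot m$ for large $n$ if $m\in\Lambda_p$, and that $|k_n\cdot m|\to\infty$ if $m\notin\Lambda_p$. Translation by $j\in\Z^d$ extends to a homeomorphism $p\mapsto p+j$ of $X$, given by $(p+j)\cdot m=p\cdot m+j\cdot m$. Clearly $\Lambda_{p+j}=\Lambda_p$.

\begin{lemma}\label{l:X}
The space $X$ is countable. For every $p\in X$:

(i) $\Lambda_p$ is a primitive submodule, and there is $k_p\in\Z^d$ with $p\cdot m=k_p\cdot m$ for all $m\in\Lambda_p$;

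(ii) the points $p+j$, $j\in\Lambda_p$, are pairwise distinct.
\end{lemma}

\begin{proof}
Let $k_n\in\Z^d$ tend to $p$. The vectors $v\in\R^d$ for which $(k_n\cdot v)$ is bounded form a linear subspace, whose intersection with $\Z^d$ is $\Lambda_p$. Since $\Lambda_p$ has a finite basis, we may take $k_p=k_n$ with $n$ large. This proves (i). The point $p$ is determined by $k_p$ and a basis of $\Lambda_p$, that is, by finitely many integers, so $X$ is countable. Finally, if $j,l\in\Lambda_p$ and $p+j=p+l$, comparing the finite coordinates of index $j-l$ gives $|j-l|^2=0$.
\end{proof}

For example, when $d=2$ the space $X$ consists of $\Z^2$, one point at infinity for each line through two lattice points, and one more point with $\Lambda_p=\{0\}$.

The classes $p+\Lambda_p$ partition $X$. We fix a set $P\subset X$ containing one point of each class. By Lemma \ref{l:X} (ii),
\begin{equation}\label{e:partition}
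\text{every point of $X$ is uniquely of the form $p+j$, with $p\in P$ and $j\in\Lambda_p$.}
\end{equation}
Each class will contribute a density through the following standard fact.

\begin{lemma}\label{l:trace}
Let $\Lambda\subset\Z^d$ be a submodule and $(r_{j,l})_{j,l\in\Lambda}$ a positive semidefinite matrix with finite trace. There is a nonnegative $g\in L^1(\T^d)$ such that $\hat g(m)=\sum_{j\in\Lambda}r_{j+m,j}$ for $m\in\Lambda$, and $\hat g(m)=0$ for $m\notin\Lambda$.
\end{lemma}

\begin{proof}
Since $|r_{j,l}|^2\leq r_{j,j}r_{l,l}$, the matrix defines a nonnegative Hilbert--Schmidt operator on $L^2_\Lambda$. Diagonalizing it, we find $\psi_\alpha\in L^2_\Lambda$ with $r_{j,l}=\sum_\alpha\hat\psi_\alpha(j)\overline{\hat\psi_\alpha(l)}$. Then $\sum_\alpha\|\psi_\alpha\|^2=\sum_jr_{j,j}<\infty$, and $g=\sum_\alpha|\psi_\alpha|^2$ has the required Fourier coefficients.
\end{proof}

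\section{Lifting the Wigner distributions to the compactified lattice}\label{s:lift}

In this section $V$ is any bounded real potential, and $w_n$ converges to $\mu$. We write $y=(t,\xi)$ for a point of $Y=\R\times\R^d$, and set $\lambda(dy)=\bar\mu_t(d\xi)\,dt$ and $\mu_y=\mu_\xi(t,\cdot)$.

For $j,l\in\Z^d$ let
\[
c^n_{j,l}(t,k)=\hat u_n(t,k+j)\,\overline{\hat u_n(t,k+l)},\qquad\text{so that}\qquad\sum_k|c^n_{j,l}(t,k)|\leq1 .
\]
Define complex Radon measures $\rho^n_{j,l}$ on $Y\times X$ by
\[
\int\varphi\,d\rho^n_{j,l}=\int_\R\sum_{k\in\Z^d}\varphi(t,h_nk,k)\,c^n_{j,l}(t,k)\,dt,\qquad\varphi\in C_c(Y\times X).
\]
Their total variation on $\{|t|\leq T\}$ is at most $2T$. After a diagonal extraction we may assume that $\rho^n_{j,l}$ converges weakly-$*$ to a Radon measure $\rho_{j,l}$, for all $j$ and $l$.

\begin{proposition}\label{p:lift}
Each measure $B\mapsto\rho_{j,l}(B\times\{p\})$ has a density $r_{j,l}(y,p)$ with respect to $\lambda$. For $\lambda$-almost every $y$, the following hold for all $p\in X$ and $j,l,m\in\Z^d$:

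(a) the matrix $(r_{j,l}(y,p))_{j,l\in\Z^d}$ is positive semidefinite;

(b) $r_{j+m,l+m}(y,p)=r_{j,l}(y,p+m)$;

(c) $\sum_{q\in X}r_{m,0}(y,q)=\hat\mu_y(m)$, and the series converges absolutely;

(d) $r_{j,l}(y,p)=0$ if $j-l\notin\Lambda_p$.
\end{proposition}

Only (d) uses the Schr\"odinger equation.

\subsection{Proof of (a), (b) and (c)}\label{s:abc}
Let $B\subset Y$ be a bounded Borel set. For every finitely supported family $(z_j)$ we have $\sum z_j\bar z_l\,c^n_{j,l}=|\sum z_j\hat u_n(t,k+j)|^2\geq0$. Hence the matrix $(\rho_{j,l}(B\times\{p\}))_{j,l}$ is positive semidefinite. Next, $c^n_{j+m,l+m}(t,k)=c^n_{j,l}(t,k+m)$. Since $h_nm\to0$ and test functions are uniformly continuous, this gives
\[
\rho_{j+m,l+m}(B\times\{p\})=\rho_{j,l}(B\times\{p+m\}).
\]
As $X$ is compact, we may use test functions $\theta(t)b(\xi)$ that do not depend on $p$. Comparing with \eqref{e:W} for $a=e_{-m}(x)b(\xi)$, we obtain
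\begin{equation}\label{e:marginal}
\rho_{m,0}(B\times X)=\int_B\hat\mu_y(m)\,\lambda(dy).
\end{equation}
In particular $\rho_{0,0}(B\times X)=\lambda(B)$, and so
\[
|\rho_{j,l}(B\times\{p\})|^2\leq\rho_{0,0}(B\times\{p+j\})\,\rho_{0,0}(B\times\{p+l\})\leq\lambda(B)^2 .
\]
The densities therefore exist, by the Radon--Nikodym theorem. Since $X$ is countable, and positivity need only be tested with $z_j\in\mathbb Q+i\mathbb Q$, properties (a) and (b) hold outside a single $\lambda$-null set.

Again because $X$ is countable, the left side of \eqref{e:marginal} equals $\sum_q\int_Br_{m,0}(y,q)\,\lambda(dy)$. For $m=0$, monotone convergence gives $\sum_qr_{0,0}(y,q)=1$ almost everywhere. For general $m$, (c) follows by dominated convergence, since $2|r_{m,0}(y,q)|\leq r_{0,0}(y,q+m)+r_{0,0}(y,q)$.

\subsection{Proof of (d)}
Taking Fourier coefficients in \eqref{e:S}, we find
\begin{equation}\label{e:ode}
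i\partial_tc^n_{j,l}=E_{j,l}(k)\,c^n_{j,l}+f^n_{j,l},\qquad E_{j,l}(k)=k\cdot(j-l)+\frac{|j|^2-|l|^2}2,
\end{equation}
where
\[
f^n_{j,l}(t,k)=\widehat{Vu_n}(t,k+j)\,\overline{\hat u_n(t,k+l)}-\hat u_n(t,k+j)\,\overline{\widehat{Vu_n}(t,k+l)} .
\]
By the Cauchy--Schwarz inequality, $\sum_k|f^n_{j,l}(t,k)|\leq2\|V\|_\infty$. Integrating \eqref{e:ode} by parts against $\theta\in C_c^1(\R)$ thus gives
\begin{equation}\label{e:osc}
\sum_k|E_{j,l}(k)|\,\Bigl|\int_\R\theta(t)\,c^n_{j,l}(t,k)\,dt\Bigr|\leq C_\theta:=\|\theta'\|_{L^1}+2\|V\|_\infty\|\theta\|_{L^1}.
\end{equation}
Fix a metric on $X$ and put $\chi_\delta(q)=\max(0,1-\dist(q,p)/\delta)$. If $j-l\notin\Lambda_p$, the infimum $M_\delta$ of $|E_{j,l}(k)|$ over the lattice points in the support of $\chi_\delta$ tends to infinity as $\delta\to0$. For $b\in C_c(\R^d)$, \eqref{e:osc} yields
\[
\Bigl|\int\theta(t)\,b(\xi)\,\chi_\delta(q)\,d\rho^n_{j,l}\Bigr|\leq\frac{C_\theta\|b\|_\infty}{M_\delta}.
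\]
Letting $n\to\infty$ and then $\delta\to0$, we get $\int\theta(t)b(\xi)\,r_{j,l}(y,p)\,\lambda(dy)=0$. As $\theta$ and $b$ are arbitrary, (d) follows. \qed

\subsection{Proof of Theorem \ref{t:main} (i), (ii) and of Corollary \ref{c:density}}
Fix $y$ such that (a)--(d) hold, and drop it from the notation for $r$. By (b),
\[
r_{j+m,j}(p)=r_{m,0}(p+j).
\]
For $p\in P$, consider the positive semidefinite matrix $(r_{j,l}(p))_{j,l\in\Lambda_p}$. By \eqref{e:partition} and (c), the traces of these matrices add up to $\sum_{q\in X}r_{0,0}(q)=1$. Lemma \ref{l:trace} therefore provides functions $g_p\geq0$ with $\sum_{p\in P}\int g_p\,dx=1$ and
\[
\hat g_p(m)=\sum_{j\in\Lambda_p}r_{m,0}(p+j)\qquad\text{for }m\in\Lambda_p .
\]
This identity also holds for $m\notin\Lambda_p$, because both sides then vanish, the right one by (d). Hence $g=\sum_{p\in P}g_p$ is integrable and, by \eqref{e:partition} and (c),
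\[
\hat g(m)=\sum_{q\in X}r_{m,0}(q)=\hat\mu_y(m)\qquad\text{for all }m\in\Z^d .
\]
So $\mu_y=g\,dx$, which proves (ii). Integrating with respect to $\bar\mu_t(d\xi)$ gives (i), and (i) with $h_n=0$ gives Corollary \ref{c:density}. \qed

\section{Conservation of $\bar\mu_t$ and completion of the proof of Theorem \ref{t:main}}\label{s:mubar}

We call a potential \emph{polynomial} if it is a real finite sum $\sum_mW_m(t)e_m(x)$ with bounded continuous coefficients. Hypothesis (R) is used only through the next lemma. We extract a subsequence along which $|u_n|^2\,dt\,dx$ has a weak-$*$ limit $\nu$.

\begin{lemma}\label{l:approx}
Assume (R) and let $T>0$. There are polynomial potentials $W^\eps$, bounded by $\|V\|_\infty$, such that as $\eps\to0$ we have $W^\eps\to V$ in $L^2(Q_T)$ and
\[
\eta_\eps:=\limsup_{n\to\infty}\int_{-T}^T\|(V-W^\eps)u_n(t)\|_{L^2(\T^d)}\,dt\longrightarrow0 .
\]
\end{lemma}

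\begin{proof}
Taking the real part and truncating, we may assume that $V_\eps$ is real and $|V_\eps|\leq\|V\|_\infty$. Let $W^\eps$ be a Fej\'er mean of $V_\eps$ in $x$ with $|W^\eps-V_\eps|\leq\eps$ on $Q_T$, continued as a constant in $t$ outside $[-T,T]$. Then $|V-W^\eps|\leq2\eps+2\|V\|_\infty\mathbf 1_{K_\eps}$ almost everywhere on $Q_T$. Since $K_\eps$ is compact, $\limsup_n\int_{K_\eps}|u_n|^2\,dt\,dx\leq\nu(K_\eps)$, and $\nu(K_\eps)\to0$ by Corollary \ref{c:density}. We conclude by the Cauchy--Schwarz inequality in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (iii)]
After a further extraction, $\sum_k|\hat u^0_n(k)|^2\delta_{h_nk}$ has a weak-$*$ limit $\bar\mu$. For $b\in C_c^\infty(\R^d)$, let $B_n$ be the Fourier multiplier $e_k\mapsto b(h_nk)e_k$. Then $\la w_n(t),b\ra=\la u_n(t),B_nu_n(t)\ra$, the scalar product being antilinear in the first variable. By \eqref{e:ode} with $j=l=0$,
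\[
\la w_n(t),b\ra-\la w_n(0),b\ra=i\int_0^t\la u_n(s),[V(s),B_n]u_n(s)\ra\,ds .
\]
Write $V=W^\eps+(V-W^\eps)$. Since $\|[e_m,B_n]\|\leq h_n|m|\,\|\nabla b\|_\infty$, the contribution of $W^\eps$ tends to $0$. Consequently
\[
\limsup_{n\to\infty}\ \sup_{|t|\leq T}\,|\la w_n(t),b\ra-\la w_n(0),b\ra|\leq2\|b\|_\infty\,\eta_\eps .
\]
Letting $\eps\to0$, we find $\int b\,d\bar\mu_t=\int b\,d\bar\mu$ for almost every $t$. It remains to let $b$ run through a countable dense set.
\end{proof}

\section{Propagation law for the limit matrices}\label{s:prop}

We now assume (R) and prove Theorem \ref{t:precise}. The operators $\sigma_\Lambda$ come from the construction of Section \ref{s:lift}, performed at time $0$. Extract a subsequence along which the measures $\sum_kc^n_{j,l}(0,k)\,\delta_{(h_nk,k)}$ on $\R^d\times X$ have weak-$*$ limits $s_{j,l}$, and put $S_{j,l}(p)=s_{j,l}(\R^d\times\{p\})$. As in \S\ref{s:abc}, these numbers satisfy (a) and (b), and the projection of $s_{0,0}$ on $\R^d$ is $\bar\mu$.

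For $p\in P$ let $\cH_p=e_{k_p}L^2_{\Lambda_p}$. This space is invariant under $U_{\la V\ra_{\Lambda_p}}(t)$, and matrices of operators on it will refer to the basis $(e_{k_p+j})_{j\in\Lambda_p}$. Let $\sigma_p$ be the operator with matrix $(S_{j,l}(p))_{j,l\in\Lambda_p}$, extended by $0$ on $\cH_p^\perp$. It is nonnegative, and its trace is $s_{0,0}(\R^d\times(p+\Lambda_p))$. As in Lemma \ref{l:trace}, we write $\sigma_p=\sum_\alpha|\psi_{p,\alpha}\ra\la\psi_{p,\alpha}|$ with $\psi_{p,\alpha}\in\cH_p$. We define
\[
\sigma_\Lambda=\sum_{p\in P,\ \Lambda_p=\Lambda}\sigma_p .
\]
The points $p$ in this sum have distinct images in the finite group $\operatorname{Hom}(\Lambda,\Z)/\Lambda$, where $\Lambda$ is embedded by the scalar product. So the sum is finite, and the spaces $\cH_p$ involved are mutually orthogonal. If $m\in\Lambda_q$, then $k\cdot m$ is constant for $k$ near $q$, so $h_nk\cdot m\to0$ uniformly there. Hence $s_{0,0}(\cdot\times\{q\})$ is carried by $\Lambda_q^\perp$, and $\Tr\sigma_\Lambda\leq\bar\mu(\Lambda^\perp)$.

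Extract further so that Section \ref{s:lift} applies, and set
\[
R_{j,l}(t,p)=\int_{\R^d}r_{j,l}(t,\xi,p)\,\bar\mu_t(d\xi).
\]

\begin{proposition}\label{p:prop}
Let $p\in P$ and $\Lambda=\Lambda_p$. For almost every $t$, $(R_{j,l}(t,p))_{j,l\in\Lambda}$ is the matrix of $U_{\la V\ra_\Lambda}(t)\,\sigma_p\,U_{\la V\ra_\Lambda}(t)^*$.
\end{proposition}

For the proof, take $\chi_\delta$ as before and $b\in C_c(\R^d)$ with $0\leq b\leq1$. The functions
\[
z^n_{j,l}(t)=\sum_kb(h_nk)\,\chi_\delta(k)\,c^n_{j,l}(t,k),\qquad j,l\in\Z^d,
\]
are bounded by $1$. When $n\to\infty$, then $\delta\to0$, and then $b\uparrow1$, the function $z^n_{j,l}$ tends to $R_{j,l}(\cdot,p)$ weakly-$*$ in $L^\infty(\R)$, and the number $z^n_{j,l}(0)$ tends to $S_{j,l}(p)$.

\subsection{Polynomial potentials}\label{s:poly}
If $V=\sum_mV_m(t)e_m$ is polynomial, the last term in \eqref{e:ode} is $f^n_{j,l}=\sum_mV_m\,(c^n_{j-m,l}-c^n_{j,l+m})$. Let $j,l\in\Lambda$. For small $\delta$ we have $E_{j,l}(k)=E_{j,l}(k_p)$ on the support of $\chi_\delta$, and therefore
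\[
i\,z^n_{j,l}(t)=i\,z^n_{j,l}(0)+\int_0^t\Bigl(E_{j,l}(k_p)\,z^n_{j,l}+\sum_mV_m\,(z^n_{j-m,l}-z^n_{j,l+m})\Bigr)ds .
\]
We pass to the limit. By (d), the terms with $m\notin\Lambda$ disappear. Thus the functions $R_{j,l}=R_{j,l}(\cdot,p)$, $j,l\in\Lambda$, have continuous representatives that solve
\[
i\partial_tR_{j,l}=E_{j,l}(k_p)\,R_{j,l}+\sum_{m\in\Lambda}V_m\,(R_{j-m,l}-R_{j,l+m}),\qquad R_{j,l}(0)=S_{j,l}(p).
\]
The matrix of $U_{\la V\ra_\Lambda}(t)\,\sigma_p\,U_{\la V\ra_\Lambda}(t)^*$ solves the same system: apply \eqref{e:ode} at $k=k_p$ to the solutions $U_{\la V\ra_\Lambda}(t)\psi_{p,\alpha}$, and sum over $\alpha$. Let $D_{j,l}$ be the difference of the two solutions, and $D(t)=\sup_{j,l}|D_{j,l}(t)|\leq2$. The integrating factors $e^{itE_{j,l}(k_p)}$ give $D(t)\leq C\,|\int_0^tD(s)\,ds|$, so $D=0$ by Gronwall's lemma.

\subsection{Potentials satisfying (R)}
For bounded real potentials $V$ and $W$, Duhamel's formula gives
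\begin{equation}\label{e:duhamel}
\sup_{|t|\leq T}\|U_V(t)u-U_W(t)u\|\leq\int_{-T}^T\|(V-W)U_V(s)u\|\,ds .
\end{equation}
Take $W^\eps$ from Lemma \ref{l:approx}. Let $R^\eps_{j,l}$ be the functions associated with the solutions $U_{W^\eps}(t)u_n^0$, along a further subsequence. The operator $\sigma_p$ is the same for both potentials. By \eqref{e:duhamel} and the Cauchy--Schwarz inequality, the two versions of $z^n_{j,l}$ differ by at most $2\eta_\eps+o(1)$ on $[-T,T]$. Hence $|R_{j,l}-R^\eps_{j,l}|\leq2\eta_\eps$ almost everywhere on $[-T,T]$.

By \S\ref{s:poly}, $(R^\eps_{j,l}(t,p))$ is the matrix of $U_{\la W^\eps\ra_\Lambda}(t)\,\sigma_p\,U_{\la W^\eps\ra_\Lambda}(t)^*$. The potentials $\la W^\eps\ra_\Lambda$ are uniformly bounded and tend to $\la V\ra_\Lambda$ in $L^2(Q_T)$. By \eqref{e:duhamel} and dominated convergence, $U_{\la W^\eps\ra_\Lambda}(t)\to U_{\la V\ra_\Lambda}(t)$ strongly for $|t|\leq T$. Letting $\eps\to0$ along a sequence proves Proposition \ref{p:prop}. \qed

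\subsection{Conclusion of the proof of Theorem \ref{t:precise}}
Integrate (c) with respect to $\bar\mu_t$ and use \eqref{e:partition}, (b) and (d). For almost every $t$, the Fourier coefficient of index $m$ of $\int\mu(t,\cdot,d\xi)$ is
\[
\sum_{q\in X}R_{m,0}(t,q)=\sum_{p\in P,\ \Lambda_p\ni m}\ \sum_{j\in\Lambda_p}R_{j+m,j}(t,p).
\]
By Proposition \ref{p:prop}, this means that
\begin{equation}\label{e:squares}
\int_{\R^d}\mu(t,dx,d\xi)=\sum_{p\in P}\sum_\alpha\bigl|U_{\la V\ra_{\Lambda_p}}(t)\psi_{p,\alpha}(x)\bigr|^2\,dx .
\end{equation}
Let $\nu_\Lambda(t,\cdot)$ be the part of this sum where $\Lambda_p=\Lambda$. If $\psi\in e_kL^2_\Lambda$, then $|\psi|^2$ is invariant under translations by $\Lambda^\perp$, so $\int\phi\,|\psi|^2dx=\la\psi,\la\phi\ra_\Lambda\psi\ra$. This gives the trace formula. \qed

\begin{remark}\label{r:shift}
Take $d=2$, $V=0$, $m=(1,1)$, $k_n=(n+1,-n)$, $h_n=1/n$ and $u_n^0=(e_{k_n}+e_{k_n+m})/\sqrt2$. Then $|u_n(t,x)|^2=1+\cos(m\cdot x-2t)$ and $\bar\mu=\delta_{(1,-1)}$. The criterion that $\sigma_\Lambda=0$ when $\bar\mu(\Lambda^\perp)=0$, which is also part of \cite{AM}, forces $\sigma_{\Z^2}=0$. So the Fourier mode $m$ must come from $\Lambda=\Z m$. On $L^2_\Lambda$ the eigenvalues of $-\frac12\Delta$ are the squares $j^2$, and an operator on this space could only produce the odd time frequencies $(j+1)^2-j^2$ in that mode. Hence the factors $e_k$ in Theorem \ref{t:precise} cannot be omitted.
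\end{remark}

\section{The observability inequality}\label{s:obs}

Formula \eqref{e:squares} reduces Theorem \ref{t:obs} directly to unique continuation. We use the following classical result \cite[Theorem XIII.63]{RS}: if $f\in H^2_{\rm loc}(\R^d)$ satisfies $|\Delta f|\leq M|f|$ almost everywhere for some constant $M$, and vanishes on a nonempty open set, then $f=0$.

\begin{proof}[Proof of Theorem \ref{t:obs}]
If the inequality fails, there are unit vectors $u_n^0$ such that $\int_0^T\|u_n(t)\|^2_{L^2(\omega)}dt\to0$. Apply \eqref{e:squares} with $h_n=0$. The left side is then a probability measure, which gives no mass to $\omega$ for almost every $t\in(0,T)$. So there are a primitive submodule $\Lambda$ and a function $\psi\neq0$ such that $e^{-itH}\psi$ vanishes on $(0,T)\times\omega$, where $H=-\frac12\Delta+\la V\ra_\Lambda$.

The operator $H$ is self-adjoint on $H^2(\T^d)$ and bounded below, and it has compact resolvent. Let $\Pi_\kappa$ be its eigenprojections. For $\phi\in L^2(\T^d)$ vanishing outside $\omega$, the absolutely convergent series
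\[
F(z)=\sum_\kappa e^{-iz\kappa}\la\phi,\Pi_\kappa\psi\ra
\]
is continuous for $\operatorname{Im}z\leq0$ and holomorphic for $\operatorname{Im}z<0$, and it vanishes on $(0,T)$. By the reflection principle $F=0$. Averaging $e^{it\kappa}F(t)$ over long intervals gives $\la\phi,\Pi_\kappa\psi\ra=0$ for all $\kappa$. Thus $\Pi_\kappa\psi$ vanishes on $\omega$ and solves $(H-\kappa)\Pi_\kappa\psi=0$. By unique continuation $\Pi_\kappa\psi=0$ for all $\kappa$, which contradicts $\psi\neq0$.
\end{proof}

\end{document}
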